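\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ud}{{\mathbb U}(d)}
\newcommand{\efA}{\mathfrak{A}}
\newcommand{\efF}{\mathfrak{F}}
\newcommand{\efX}{\mathfrak{X}}
\newcommand{\efh}{\mathfrak{h}}
\newcommand{\efk}{\mathfrak{k}}
\newcommand{\CAR}{{\mathrm{CAR}}}
\newcommand{\ovl}{\overline}
\newcommand{\wa}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Gerbes of field algebras\\and\\representability of observable nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
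\maketitle

\begin{abstract}
We consider nets of observable $C^*$-algebras, on a spacetime of arbitrary topology, whose charges are given only locally, as a net of symmetric tensor categories. The local field algebras then form a gerbe, which need not collapse to a net and may do so in many ways.
We prove that any Hilbert space representation of the observables forces the gerbe to collapse. No vacuum, duality or normality assumption is needed.
Fredenhagen's universal algebra is an algebra of invariant sections over the compact space of all field nets. Thus it vanishes when there is no field net, and otherwise the choice of the field net is a superselection rule.
For Dirac fields on a closed manifold we prove the converse and classify all locally normal sectors. In particular, Dirac's quantization of magnetic flux is equivalent to representability of the neutral observables, and the existence of a spin structure to representability of the even ones.
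\end{abstract}

\tableofcontents

\section{Introduction.}
\label{intro}

Fix a globally hyperbolic spacetime $M$ of dimension at least three, and let $\Delta$ be its base of diamonds. A quantum field theory on $M$ is described by a net $\efA$ of $C^*$-algebras $A_o$, $o\in\Delta$, with inclusions $A_o\to A_a$ for $o\subseteq a$. A \emph{representation} of $\efA$ is a family of unital morphisms
\begin{equation}
\label{eq.rep}
\pi_o : A_o\to B(H) \ \ : \ \ \pi_a|_{A_o}=\pi_o \ \ , \ \ \forall o\subseteq a \ ,
\end{equation}
where $H\neq 0$ is a fixed Hilbert space. If $M$ is multiply connected or has compact Cauchy surfaces, then $\Delta$ is not directed and nothing guarantees that (\ref{eq.rep}) has a solution. Indeed Fredenhagen's universal algebra $C^*\efA$, whose representations are the families (\ref{eq.rep}), can be zero for a net over a non-directed poset (\cite{Fre,RV}). The theory of sectors on curved spacetimes therefore postulates one representation, together with a form of Haag duality, and studies its localized excitations (\cite{GLRV,Ruz,BR}).

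\smallskip

A second difficulty concerns charged fields. In Minkowski spacetime, Doplicher and Roberts obtain a unique field net and a compact gauge group from the symmetric tensor category of localized endomorphisms (\cite{DR90}). For general $M$, Vasselli proposed to work diamond by diamond, forming crossed products
\[
F_o \ = \ A_o\rtimes T_o
\]
by local categories $T_o$, and then to glue them (\cite{Vas1,Vas2}). The gluing requires a coherent embedding of the $T_o$ in Hilbert spaces. He showed that such embeddings are governed by lifting problems
\begin{equation}
\label{eq.lift}
\wt\chi:\pi_1(M)\to NG \ \ , \ \ \wt\chi \ {\mathrm{mod}}\, G \ = \ \chi \ ,
\end{equation}
where $NG$ is the normalizer of a compact group $G\subseteq\ud$, and that these may have no solution or several. This led him to replace field nets by \emph{gerbes}, in which the net relations hold only up to gauge transformations (\cite[\S 6]{Vas1}, \cite{Vas3}). Two questions arise. Can the gerbe of a physical theory fail to collapse to a net? When it collapses in several ways, what selects one of them?

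\

We show that the two difficulties are linked, and answer both questions. Our hypothesis is that the local charges exist, that is, that the $T_o$ form a net with equivalences as structure functors (Prop.\ref{prop.cat}). More generally, it suffices to have the local field algebras (Def.\ref{def.gerbe}). The field nets to which the gerbe collapses form a compact, possibly empty, space $X$ acted upon by the gauge group $G$. The main result is the implication
\begin{equation}
\label{eq.main}
\efA \mbox{ has a representation} \ \ \Rightarrow \ \ X\neq\emptyset \ ,
\end{equation}
see Theorem \ref{thm.collapse}. So a field net, with normal commutation relations, exists as soon as the observables act on some Hilbert space. Moreover $C(X/G)$ maps into the centre of $C^*\efA$, and the fibre over the class of a field net $\efF^u$ is
\begin{equation}
\label{eq.fibre}
(C^*\efF^u)^{G_u} \ ,
\end{equation}
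where $G_u$ is the stabilizer of $u\in X$ (Theorem \ref{thm.univ}). Thus each factorial representation of the observables selects exactly one field net, up to gauge equivalence (Theorem \ref{thm.sectors}).

The proof transports a multiplet of charged fields around a loop and compares it with the original one. The two differ by a unitary matrix of operators. Locality shows that the entries of this matrix commute with all fields, and Tannaka duality turns each point of their joint spectrum into a field net.

\smallskip

By (\ref{eq.fibre}), the converse of (\ref{eq.main}) amounts to representability of one field net, and we do not claim it in general. We prove it for Dirac fields on a closed oriented manifold $\Sigma$, with any gauge group $G\subseteq\ud$ containing the parity and any twist $\chi$. Here we also prove a uniqueness theorem of Stone--von Neumann type, which shows that the irreducible locally normal representations are labelled by the pairs $([u],V)$, with $V$ an irreducible representation of $G_u$ (Theorem \ref{thm.dirac}).
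For example, the neutral observables of a Dirac field in a magnetic field are defined for every closed $2$-form $B$. They have a representation if, and only if,
\begin{equation}
\label{eq.dirac}
\frac{1}{2\pi}\int_\zeta B+\frac12\langle w_2(\Sigma),\zeta\rangle \ \in \bZ
\end{equation}
for every integral $2$-cycle $\zeta$. This is the quantization condition of \cite{Dir}, obtained without assuming that charged fields or wave functions exist globally. For the more general representations on flat Hilbert bundles of \cite{BR}, the exact condition is (\ref{eq.dirac}) on spheres (Theorem \ref{thm.flat}).

\

Several ideas used below have earlier sources. Central elements obtained by carrying a charge around a loop appear in \cite{FRS}. Moving a loop into the causal complement of a region is the method of \cite{BR}, see also \cite{DRV}, and Lemma \ref{lem.obs} adapts it to a situation with no reference representation. Fields twisted by flat bundles go back to \cite{Ish}. When a global field net is given, the decomposition (\ref{eq.fibre}) has precedents: finite orbifolds of conformal nets on the circle (\cite{Mug,Mar}), the categorified universal algebra of \cite{BPSW}, and the description of character varieties by factorization homology (\cite{BBJ}). In those works the field net, or a trivialization of the gerbe, is an input; here its existence is the conclusion. The uniqueness theorem for Dirac fields is a higher-dimensional counterpart of the absence of sectors for nets on the circle with $\mu$-index one (\cite{KLM}), with a different proof.

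\

The plan of the paper is this. Section \ref{sec.back} fixes the notation and the geometric condition on the poset. Section \ref{sec.gerbes} defines field gerbes and constructs them from nets of tensor categories. Section \ref{sec.main} contains the proofs of (\ref{eq.main}) and (\ref{eq.fibre}). Dirac fields are treated in Section \ref{sec.dirac}, and flat Hilbert bundles in Section \ref{sec.flat}. The appendix proves two lemmas on Dirac operators.

\section{Notation and background.}
\label{sec.back}

All $C^*$-algebras and morphisms are unital. Only universal algebras and their quotients are allowed to be zero.

\

\noindent {\bf Posets.} We denote by $K$ a connected poset with a causal disjointness relation $\perp$, which is symmetric and such that $e\leq e'\perp o$ implies $e\perp o$. Regarding $K$ as a category and inverting all arrows, we get the groupoid $\Pi(K)$ of homotopy classes of paths, with vertex groups $\pi_1(K,o)$. If $K$ is a base of arcwise and simply connected open sets of a manifold, approximating curves by paths identifies $\pi_1(K,o)$ with the fundamental group of the manifold (\cite[Theorem 2.18]{Ruz}).

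For $o\in K$ we consider the subposet
\[
o^\sharp \ := \ \{ e\in K \ : \ e\perp o \ , \ \exists\, a\geq e,o \} \ .
\]
We call $K$ \emph{admissible} if, for every $o$, the group $\pi_1(K,o)$ is generated by the loops
\begin{equation}
\label{eq.adm}
s\,\ell\,s^{-1} \ ,
\end{equation}
where $\ell:e\to e$ is a loop in $o^\sharp$ and $s:e\to o$ is a path of the form $e\leq a\geq o$. A simply connected poset is admissible.

A \emph{ball} of a manifold is the preimage, under a chart, of an open Euclidean ball whose closure lies in the range of the chart. For balls, $\perp$ means disjointness. A \emph{diamond} is the domain of dependence of a ball of a spacelike Cauchy surface (\cite{Ruz}).

\begin{lem}
\label{lem.adm}
The balls of a connected manifold $\Sigma$ with $\dim\Sigma\geq 2$ form an admissible poset. So do the diamonds of a connected globally hyperbolic spacetime $M$ with $\dim M\geq 3$.
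\end{lem}

\begin{proof}
Let $o$ be a ball, $a$ a slightly larger concentric ball and $x\in a\setminus\ovl o$. The manifold $\Sigma\setminus\ovl o$ is connected, and by van Kampen's theorem its fundamental group maps onto $\pi_1(\Sigma,x)$. Any $y\in\Sigma\setminus\ovl o$ is the image of $x$ under a diffeomorphism that fixes $\ovl o$, and the image of $a$ is then a ball containing $o$ and $y$. So all small balls around $y$ belong to $o^\sharp$. Hence a closed curve in $\Sigma\setminus\ovl o$ based at $x$ is approximated by a loop in $o^\sharp$ based at some $e\subset a$, as required.
For a diamond we apply this to its base, using that a Cauchy surface is a deformation retract of $M$.
\end{proof}

\noindent {\bf Nets and universal algebras.} A net $\efA$ over $K$ is a functor from $K$ to $C^*$-algebras and monomorphisms. We omit the monomorphisms from the notation when there is no ambiguity. The universal algebra $C^*\efA$ is the colimit of this functor, so it is non-zero exactly when $\efA$ has a representation (\ref{eq.rep}).

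\

\noindent {\bf Multiplets.} Let a compact group $G$ act continuously on a $C^*$-algebra $F$, with fixed-point algebra $A$ and mean $E:F\to A$. Given a unitary representation $V:G\to\ud$, a \emph{multiplet of type $V$} is a row $\psi=(\psi_1,\ldots,\psi_d)$ of elements of $F$ such that
\[
\psi_i^*\psi_k=\delta_{ik}1 \ \ , \ \ \psi\psi^*=\sum_i\psi_i\psi_i^*=1 \ \ , \ \ g(\psi)=\psi V(g) \ , \ \forall g\in G \ .
\]
If $\psi'$ has type $V'$, then $(\psi_i\psi'_k)$ has type $V\otimes V'$, and $\psi' T\psi^*\in A$ for any intertwiner $T$ from $V$ to $V'$. In particular two multiplets of the same type differ by a unitary of $A$ acting on the left. We also have
\begin{equation}
\label{eq.mult}
\psi_i x=\rho_\psi(x)\psi_i \ \ , \ \ \rho_\psi(x):=\sum_k\psi_kx\psi_k^*\in A \ \ , \ \ \forall x\in A \ .
\end{equation}
A row $y$ with $g(y)=yV(g)$ equals $(y\psi^*)\psi$, where $y\psi^*\in A$. Hence, if $F$ contains multiplets of all types, the Peter--Weyl theorem shows that the sets $A\psi_i$ span a dense subspace of $F$.

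\

\noindent {\bf $C(X)$-algebras (\cite[Appendix C]{Wil}).} Let $X$ be compact and let $C(X)$ map into the centre of a $C^*$-algebra $C$. The fibre at $u\in X$ is the quotient of $C$ by the ideal generated by the functions vanishing at $u$, and $x(u)$ denotes the image of $x\in C$. The function $u\mapsto\|x(u)\|$ is upper semicontinuous with supremum $\|x\|$. If $C(X)$ maps injectively, then all fibres are non-zero.

\section{Field gerbes over posets.}
\label{sec.gerbes}

The following definition keeps all the inclusions between local field algebras, without choosing among them.

\begin{defn}
\label{def.gerbe}
A \textbf{field gerbe} over the net $\efA$ consists of $C^*$-algebras $F_o$, of compact groups $G_o$ acting faithfully and continuously on $F_o$, of central elements $k_o\in G_o$ with $k_o^2=1$, which grade $F_o$, and of non-empty sets $J_{ao}$ of monomorphisms $F_o\to F_a$, $o\leq a$, such that:
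\begin{enumerate}
\item $A_o$ is the fixed-point algebra of $F_o$, and $F_o$ contains multiplets of all types;
\item $J_{oo}=G_o$ and $J_{a'a}J_{ao}\subseteq J_{a'o}$. Each $j\in J_{ao}$ extends the inclusion $A_o\to A_a$ and preserves the grading, and the maps $g\mapsto jg$, $g\mapsto gj$ are bijections from $G_o$, respectively $G_a$, onto $J_{ao}$;
\item if $e\perp o$, $j\in J_{ae}$ and $j'\in J_{ao}$, then $j(F_e)$ and $j'(F_o)$ commute in the graded sense.
\end{enumerate}
A \textbf{field net} is a choice $u_{ao}\in J_{ao}$ with $u_{a'a}u_{ao}=u_{a'o}$ for all $o\leq a\leq a'$. We write $\efF^u$ for the net with fibres $F_o$ and monomorphisms $u_{ao}$.
\end{defn}

An arbitrary choice $j_{ao}\in J_{ao}$ satisfies the net relations up to elements of $G_{a'}$, and gives a gerbe of $C^*$-algebras as in \cite[\S 6]{Vas1}. Two field nets are \emph{equivalent} if $u'_{ao}=g_au_{ao}g_o^{-1}$ for some $g_o\in G_o$.

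Each $j\in J_{ao}$ defines an isomorphism $j_*:G_o\to G_a$ by $jg=j_*(g)j$. It is continuous because its graph is closed. So $j$ commutes with the means and maps a multiplet of type $V\circ j_*$ to one of type $V$. It follows that
\begin{equation}
\label{eq.span}
F_a \ = \ \ovl{\mathrm{span}}\; A_a\, j(F_o) \ = \ \ovl{\mathrm{span}}\; j(F_o)A_a \ .
\end{equation}

\

\noindent {\bf The path groupoid.} The sets $J_{ao}$ are the arrows of a category with set of objects $K$. Let $\Gamma$ be the groupoid obtained by inverting all of them. It has an obvious projection onto $\Pi(K)$.

\begin{lem}
\label{lem.paths}
If two arrows $p,q:o\to a$ of $\Gamma$ have the same image in $\Pi(K)$, then $q=pg$ for some $g\in G_o$.
\end{lem}

\begin{proof}
The map $j\mapsto j_*$ is a functor, so every $p:o\to a$ defines an isomorphism $p_*:G_o\to G_a$ with $pg=p_*(g)p$. Hence identifying $p$ with $pg$ is compatible with composition. In the quotient groupoid all elements of $J_{ao}$ coincide. This gives a functor from $K$ to the quotient, whose extension to $\Pi(K)$ is inverse to the projection.
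\end{proof}

\noindent {\bf The space of field nets.} We fix $\omega\in K$ and set $G:=G_\omega$. We also fix a maximal tree in the graph of comparable pairs of $K$, and an element $\tau_{ao}\in J_{ao}$ for each of its edges. Composing along the tree gives arrows $t_o:o\to\omega$ of $\Gamma$ with $t_a\tau_{ao}=t_o$. We define
\[
X \ := \ \{ \mbox{field nets } u \ : \ u_{ao}=\tau_{ao} \mbox{ on the edges of the tree} \} \ .
\]
Each $J_{ao}$ inherits a compact topology from $G_o$, and $X$ is closed in the product of the $J_{ao}$, hence compact. The group $G$ acts on $X$ by
\[
(gu)_{ao}:=g_au_{ao}g_o^{-1} \ \ , \ \ g_o:=t_{o*}^{-1}(g) \ .
\]
By induction along the tree, every field net is equivalent to one in $X$, and $X/G$ is the set of equivalence classes of field nets. The stabilizer $G_u$ acts on the net $\efF^u$ by the automorphisms $g_o$.

When $X\neq\emptyset$ we collect all field nets in a single net $\efX$. Its fibres are $C(X,F_o)$, and its monomorphisms send $f$ to the function $u\mapsto u_{ao}(f(u))$. It contains $\efA$ as a subnet of constant functions, and $G$ acts on it by $(gf)(u):=g_o(f(g^{-1}u))$. When $X=\emptyset$ we set $C^*\efX:=0$.

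\

\noindent {\bf Nets of tensor categories.} We now construct field gerbes from observable data. A \emph{net of local charges} on $\efA$ consists of:
\begin{itemize}
\item tensor $C^*$-categories $T_o$ of endomorphisms of $A_o$, with intertwiners in $A_o$ as arrows, not necessarily full, having a symmetry $\epsilon$, conjugates, direct sums, subobjects and simple unit;
\item for $o\leq a$, symmetric strict tensor equivalences $T_o\to T_a$, $\rho\mapsto\rho^a$, given on arrows by the inclusion, such that $\rho^a$ extends $\rho$ and $(\rho^a)^{a'}=\rho^{a'}$.
\end{itemize}
We require the usual localization properties: if $e\perp o$ and $e,o\leq a$, then for all objects $\rho$ of $T_o$ and $\sigma$ of $T_e$
\begin{equation}
\label{eq.loc}
\rho^a|_{A_e}={\mathrm{id}} \ \ , \ \ \rho^a\sigma^a=\sigma^a\rho^a \ \ , \ \ \epsilon(\rho^a,\sigma^a)=1 \ .
\end{equation}
An \emph{embedding} is a family of symmetric tensor $*$-functors $I_o$ from $T_o$ to finite-dimensional $\bZ_2$-graded Hilbert spaces, with unitary tensor natural isomorphisms $\eta_{ao}:I_o(\rho)\to I_a(\rho^a)$ such that $\eta_{a'a}\eta_{ao}=\eta_{a'o}$. This is the version for nets, allowing Fermi statistics, of the embeddings of \cite[\S 5]{Vas1}.

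\begin{prop}
\label{prop.cat}
A net of local charges defines a field gerbe such that $T_o$ is equivalent to the dual of $G_o$. Equivalence classes of field nets correspond to isomorphism classes of embeddings.
\end{prop}

\begin{proof}
By Doplicher--Roberts duality (\cite[\S 6-7]{DR89}, \cite[Appendix B]{HM}), each $T_o$ has a functor $I_o$ as above, unique up to unitary tensor natural isomorphism. Its automorphism group $G_o$ is compact, the grading is a central element $k_o\in G_o$, and $I_o$ is an equivalence with the dual of $G_o$.
Let $F_o$ be the universal $C^*$-algebra generated by $A_o$ and the vector spaces $I_o(\rho)$, with the relations
\[
\psi x=\rho(x)\psi \ , \ \ t\psi=I_o(t)\psi \ , \ \ \psi\varphi=\psi\otimes\varphi \ , \ \ \psi^*\psi'=\langle\psi,\psi'\rangle 1 \ , \ \ \sum_i\psi_i\psi_i^*=1 \ .
\]
Here $x\in A_o$, $t$ is an arrow with source $\rho$, $\psi,\psi'\in I_o(\rho)$, $\varphi\in I_o(\sigma)$, $\{\psi_i\}$ is an orthonormal basis of $I_o(\rho)$, and the image of the unit object is identified with $\bC 1$.

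This is the crossed product by a group dual, and $A_o$ embeds in it as the fixed-point algebra of $G_o$ (\cite{Rob}, \cite[\S 10]{HM}). We recall the reason. The relations define a $*$-algebra structure on $\bigoplus_\rho A_o\otimes I_o(\rho)$, the sum running over the classes of irreducible objects. The projection on the summand $A_o$ is a positive bimodule map, along which one induces a faithful representation of $A_o$. The bases $\{\psi_i\}$ are multiplets, so condition 1 holds.

Any unitary tensor natural isomorphism $\eta:I_o(\rho)\to I_a(\rho^a)$ preserves the relations, so it defines a morphism $j_\eta:F_o\to F_a$. This is equivariant and injective on fixed points, hence injective. Since $T_o\to T_a$ is an equivalence, such $\eta$ exist, and both $G_o$ and $G_a$ permute them freely and transitively. So the sets $J_{ao}:=\{j_\eta\}$ fulfil condition 2, and field nets are the coherent families $\{\eta_{ao}\}$.

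For condition 3, let $\psi\in I_a(\rho^a)$ and $\varphi\in I_a(\sigma^a)$ be homogeneous, with $\rho,\sigma$ irreducible and as in (\ref{eq.loc}). Then $\psi$ commutes with $A_e$, $\varphi$ commutes with $A_o$, and $\psi\varphi=\epsilon(\rho^a,\sigma^a)\psi\varphi=\pm\varphi\psi$ with the sign given by the grading. Inserting $\sum_i\psi_i\psi_i^*=1$ gives $\psi^*\varphi=\pm\varphi\psi^*$. Finally $A_e$ and $A_o$ commute in $A_a$, as we always assume for an observable net.
\end{proof}

\begin{ex}[Twists]
\label{ex.twist}
Let a compact group $N$ act faithfully on each fibre of a graded local net $\{F_o\}$, compatibly with the inclusions. Let $G$ be a closed normal subgroup containing the grading automorphism, assumed central in $N$, and let each $F_o$ contain $G$-multiplets of all types. Given $\chi:\pi_1(K,\omega)\to N/G$, choose a cocycle $\nu_{ao}\in N/G$ with holonomy $\chi$. Let $J_{ao}$ consist of the inclusion followed by an element of the coset $\nu_{ao}$. This is a field gerbe over a twisted net with fibres $F_o^G$, and $X$ is the space of lifts of $\chi$ to $N$, as in (\ref{eq.lift}).
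\end{ex}

\begin{ex}[Minkowski theories on flat manifolds]
\label{ex.flat}
Consider a field net on Minkowski spacetime as in \cite{DR90}, free or interacting, with gauge group $G$. Assume that the double cover of the Euclidean group of $\bR^n$ acts on it, commuting with $G$, and that the rotation by $2\pi$ acts as the grading $k\in G$. Let $\Sigma=\bR^n/\Lambda$ be an oriented flat manifold, and $\wt\Lambda$ the preimage of $\Lambda$ in the double cover. For each ball $o$ choose a lift $\wt o\subset\bR^n$, and let $F_o$ be the algebra of $G$-continuous fields localized in the diamond over $\wt o$. For $o\subseteq a$, let $J_{ao}$ consist of the maps $g\gamma$, where $g\in G$ and $\gamma\in\wt\Lambda$ moves $\wt o$ into $\wt a$. Then $X$ is the space of morphisms $\wt\Lambda\to G$ sending the rotation by $2\pi$ to $k$. For $G=\{1,k\}\simeq\bZ_2$ these are the spin structures of $\Sigma$.
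\end{ex}

\section{Representations and the collapse of the gerbe.}
\label{sec.main}

Throughout this section $K$ is admissible and $\efA$ is a net with a field gerbe.

\

\noindent {\bf Parallel transport of fields.} Let $\pi$ be a representation of $\efA$ on $H$. We induce $\pi_o$ to $F_o$: let $H_o$ be the separated completion of $F_o\otimes H$ for the form
\[
\langle x\otimes\xi,y\otimes\eta\rangle:=\langle\xi,\pi_o(E(x^*y))\eta\rangle \ ,
\]
and let $L_o$ be the representation of $F_o$ on $H_o$ by left multiplication. We have $xy\otimes\xi=x\otimes\pi_o(y)\xi$ for $y\in A_o$. For $j\in J_{ao}$ we define
\[
U_j:H_o\to H_a \ \ , \ \ U_j(x\otimes\xi):=j(x)\otimes\xi \ .
\]
This is an isometry, and it is onto by (\ref{eq.span}). The functor $j\mapsto U_j$ therefore extends to $\Gamma$. Each arrow $p:o\to\omega$ now gives a representation of $F_o$ on the fixed space $H_\omega$,
\begin{equation}
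\label{eq.transport}
\pi^p(x):=U_pL_o(x)U_p^* \ \ , \ \ \mbox{with} \ \ \pi^{pj}=\pi^p\circ j \ , \ \forall j\in J_{oe} \ .
\end{equation}

\begin{lem}
\label{lem.obs}
The restriction $\wa\pi_o$ of $\pi^p$ to $A_o$ does not depend on $p:o\to\omega$. The family $\wa\pi$ is a representation of $\efA$ containing $\pi$.
\end{lem}

\begin{proof}
For the first claim we must show that $U_q$ commutes with $L_o(A_o)$ for every $q:o\to o$. This is clear for $q\in G_o$. By Lemma \ref{lem.paths} it remains to treat $q=s\ell s^{-1}$, where $s$ and $\ell$ are now lifts to $\Gamma$ of the paths in (\ref{eq.adm}). So $s=j'^{-1}j$ with $j\in J_{ae}$, $j'\in J_{ao}$, and $\ell$ is a word in arrows between elements of $o^\sharp$ and their inverses.

Let $y\in A_o$. For any $e'\in o^\sharp$ the operator $\pi_o(y)$ commutes with $\pi_{e'}(A_{e'})$, because $o$ and $e'$ have a common upper bound. So $y_{e'}:=1\otimes\pi_o(y)$ is a bounded operator on $H_{e'}$. These operators are intertwined by the unitaries associated with arrows in $o^\sharp$, hence $U_\ell$ commutes with $y_e$. By condition 3, for $x\in F_e$,
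\[
U_jy_e(x\otimes\xi)=j(x)y\otimes\xi=yj(x)\otimes\xi=L_a(y)U_j(x\otimes\xi) \ .
\]
Thus $U_sy_eU_s^*=L_o(y)$, and $U_q$ commutes with $L_o(y)$.

By (\ref{eq.transport}), $\wa\pi$ is a representation. All $U_j$ preserve the vectors $1\otimes\xi$, and on these $\wa\pi$ acts as $\pi$.
\end{proof}

\noindent {\bf Holonomy matrices.} Let $p,q:o\to\omega$ and let $\psi$ be a multiplet of type $V$ in $F_o$. We define the unitary matrix of operators
\begin{equation}
\label{eq.w}
w_V(p,q):=\pi^p(\psi)^*\,\pi^q(\psi) \ \ , \ \ \mbox{so that} \ \ \pi^q(\psi)=\pi^p(\psi)\,w_V(p,q) \ .
\end{equation}
If $\psi'$ has type $V'$ and $T$ intertwines $V$ with $V'$, then $\pi^p$ and $\pi^q$ agree on $\psi'T\psi^*\in A_o$. Multiplying by $\pi^p(\psi')^*$ on the left and by $\pi^q(\psi)$ on the right, we get
\begin{equation}
\label{eq.nat}
T\,w_V(p,q)=w_{V'}(p,q)\,T \ .
\end{equation}
In particular $w_V(p,q)$ does not depend on the choice of $\psi$. By (\ref{eq.transport}) it follows that
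\begin{equation}
\label{eq.flat}
w_{V\circ r_*}(pr,qr)=w_V(p,q)
\end{equation}
for $r\in J_{oe}$, and hence for every arrow $r:e\to o$ of $\Gamma$.

\begin{lem}
\label{lem.central}
The entries of the matrices (\ref{eq.w}) commute with $\pi^p(F_o)$ for every $o\in K$ and every $p:o\to\omega$.
\end{lem}

\begin{proof}
For $\gamma:\omega\to\omega$, let $Z(\gamma)$ be the $*$-algebra generated by the entries of all $w_V(1,\gamma)$. By (\ref{eq.flat}), the entries of the $w_V(q,q')$ generate $Z(q'q^{-1})$. The identities
\[
w_V(q,q')w_V(q',q'')=w_V(q,q'') \ \ , \ \ w_V(q,q')^*=w_V(q',q)
\]
show that $Z(\gamma'\gamma)$ lies in the algebra generated by $Z(\gamma)$ and $Z(\gamma')$, and that $Z(\gamma^{-1})=Z(\gamma)$. For $g\in G$ we have $w_V(1,g)=V(g)$, so $Z(g)=\bC 1$.

Now fix $p:o\to\omega$. The $\gamma$ such that $Z(\gamma)$ commutes with $\pi^p(F_o)$ form a group containing $G$. So it suffices to treat $\gamma=ps\ell s^{-1}p^{-1}$, with $s$ and $\ell$ as in the previous proof. In this case $Z(\gamma)$ is generated by the entries of the $w_V(ps,ps\ell)$.

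Call an arrow $q:e\to\omega$, with $e\in o^\sharp$, \emph{local} if $\pi^q(x)$ and $\pi^p(y)$ commute up to the sign given by the grading, for all homogeneous $x\in F_e$ and $y\in F_o$. If $j\in J_{ae}$ and $j'\in J_{ao}$, then $pj'^{-1}j$ is local: apply the representation $\pi^{pj'^{-1}}$ of $F_a$ to condition 3. By Lemma \ref{lem.obs} we deduce that $\wa\pi_e(A_e)$ commutes with $\pi^p(F_o)$ for all $e\in o^\sharp$.

Next let $j\in J_{e'e}$ with $e,e'\in o^\sharp$, and let $q:e'\to\omega$. By (\ref{eq.span}), $\pi^q(F_{e'})$ is the closed span of $\wa\pi_{e'}(A_{e'})\pi^{qj}(F_e)$, and the same holds in each degree. Hence $q$ is local if, and only if, $qj$ is local. Since $ps$ is local, moving along $\ell$ we find that $ps\ell$ is local too.

If $V$ is irreducible, the elements of a multiplet $\psi$ of type $V$ in $F_e$ all have the same degree. So the two signs cancel when $\pi^{ps}(\psi_i)^*\pi^{ps\ell}(\psi_k)$ is commuted with $\pi^p(y)$. The case of reducible $V$ follows from (\ref{eq.nat}).
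\end{proof}

\begin{thm}[Collapse]
\label{thm.collapse}
Let $\efA$ be a net with a field gerbe over an admissible poset. If $\efA$ has a representation $\pi$, then $X\neq\emptyset$, and $\pi$ is contained in the restriction to $\efA$ of a representation of $\efX$. In particular, every net of local charges on a representable observable net has an embedding.
\end{thm}

\begin{proof}
Let $C\subseteq B(H_\omega)$ be the $C^*$-algebra generated by all $\pi^p(F_o)$, and $Z\subseteq C$ the one generated by the entries of the matrices (\ref{eq.w}). By Lemma \ref{lem.central}, $Z$ is central in $C$. Therefore
\[
\pi^p(\psi_i\psi'_k)^*\,\pi^q(\psi_l\psi'_m)
=\pi^p(\psi'_k)^*\,w_V(p,q)_{il}\,\pi^q(\psi'_m)
=w_V(p,q)_{il}\,w_{V'}(p,q)_{km} \ ,
\]
that is, $w_{V\otimes V'}=w_V\otimes w_{V'}$.

Let $\kappa$ be a character of $Z$. We write $\equiv$ for equality in the fibre of $C$ at $\kappa$, which is non-zero. The unitary matrices $\kappa(w_V(p,q))$ respect intertwiners and tensor products. By Tannaka duality there is a unique $h\in G_o$ with $\kappa(w_V(p,q))=V(h)$ for all $V$, and $h$ depends continuously on $\kappa$. By (\ref{eq.w}) and Lemma \ref{lem.obs}, it is the unique element of $G_o$ such that
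\[
\pi^q \ \equiv \ \pi^p\circ h \ .
\]
We set $\phi_o:=\pi^{t_o}$ and apply this to $p=t_o$, $q=t_aj$, where $j\in J_{ao}$. Then $u^\kappa_{ao}:=jh^{-1}$ is the unique element of $J_{ao}$ such that
\begin{equation}
\label{eq.u}
\phi_a\circ u^\kappa_{ao} \ \equiv \ \phi_o \ .
\end{equation}
Uniqueness gives $u^\kappa_{a'a}u^\kappa_{ao}=u^\kappa_{a'o}$, and also $u^\kappa_{ao}=\tau_{ao}$ on the edges of the tree. Thus $u^\kappa\in X$.

The continuous map $\kappa\mapsto u^\kappa$ defines a morphism $C(X)\to Z$. Its product with $\phi_o$ is a morphism $\Phi_o:C(X,F_o)\to C$ with $\Phi_o(f)\equiv\phi_o(f(u^\kappa))$. By (\ref{eq.u}), the $\Phi_o$ are compatible with the monomorphisms of $\efX$ in every fibre of $C$, hence in $C$. So $\Phi$ is a representation of $\efX$, and it restricts to $\wa\pi$ on $\efA$.
\end{proof}

\noindent {\bf The universal algebra.} The copies of $C(X)$ in the fibres of $\efX$ are identified in $C^*\efX$, where they are central. A representation of $\efX$ in which $C(X)$ acts by evaluation at $u$ is the same as a representation of $\efF^u$. So $C^*\efX$ is a $C(X)$-algebra with fibres $C^*\efF^u$.

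\begin{thm}[Universal algebra]
\label{thm.univ}
The inclusion $\efA\subseteq\efX$ induces an isomorphism
\[
C^*\efA \ \simeq \ (C^*\efX)^G \ .
\]
This makes $C^*\efA$ a $C(X/G)$-algebra, whose fibre at $[u]$ is $(C^*\efF^u)^{G_u}$. In particular $\efA$ has a representation if, and only if, there is a field net that has one.
\end{thm}

\begin{proof}
If $C^*\efA=0$, then $C^*\efX=0$ because the induced morphism is unital. Otherwise, Theorem \ref{thm.collapse} applied to a faithful representation shows that this morphism is injective. Let $C_0\subseteq(C^*\efX)^G$ be its range.

We identify $G_o$ with $G$ by $t_{o*}$, and let $\iota_o:F_o\to C^*\efX$ be the equivariant morphism given by the constant functions. Fix $V$, and multiplets $\psi^o$ of type $V$ in each $F_o$. For an edge of the tree we have $\iota_a\tau_{ao}=\iota_o$, so $\iota_a(\psi^a)\iota_o(\psi^o)^*\in C_0$. Multiplying along the tree gives
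\[
z_o:=\iota_\omega(\psi^\omega)\iota_o(\psi^o)^*\in C_0 \ \ , \ \ \forall o\in K \ .
\]
The endomorphism $y\mapsto\sum_i\iota_\omega(\psi_i^\omega)\,y\,\iota_\omega(\psi_i^\omega)^*$ of $C^*\efX$ sends $x\in A_o$ to $z_o\rho_{\psi^o}(x)z_o^*$, so it preserves $C_0$. Hence $\iota_\omega(\psi_i^\omega)C_0\subseteq C_0\,\iota_\omega(\psi_i^\omega)$, and the closed span $C_1$ of $C_0\,\iota_\omega(F_\omega)$ is a $C^*$-algebra.

Since $\iota_o(\psi^o)=z_o^*\iota_\omega(\psi^\omega)$, the algebra $C_1$ contains every $\iota_o(F_o)$. For $j\in J_{ao}$ it therefore contains the entries of $\iota_o(\psi^o)^*\iota_a(j(\psi^o))$. This matrix is the function $u\mapsto V(h)$, where $h$ is defined by $j=u_{ao}h$. Such functions separate the points of $X$, so $C_1$ contains $C(X)$ and $C_1=C^*\efX$. Taking the mean over $G$ gives $C_0=(C^*\efX)^G$.

To compute the fibres, consider the evaluation $(C^*\efX)^G\to(C^*\efF^u)^{G_u}$. Let $x$ be in its kernel and $\varepsilon>0$. The set $\{v:\|x(v)\|\geq\varepsilon\}$ is closed, invariant and does not contain $u$. Take an invariant function $0\leq f\leq 1$ equal to $1$ on this set, with $f(u)=0$. Then $\|x-fx\|\leq\varepsilon$. So the kernel is generated by the invariant functions vanishing at $u$.

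Finally, lift $y\in(C^*\efF^u)^{G_u}$ to a $G_u$-invariant $x\in C^*\efX$. The compact set $\{g^{-1}u:\|gx-x\|\geq\varepsilon\}$ does not contain $u$. Take $f\geq 0$ in $C(X)$ vanishing on it, with $\int f(g^{-1}u)\,dg=1$. The mean of $fx$ has value $\int f(g^{-1}u)(gx)(u)\,dg$ at $u$, which is within $\varepsilon$ of $y$. So the evaluation has dense range, and is onto.
\end{proof}

In Example \ref{ex.twist} the functions $u\mapsto{\mathrm{tr}}\,V(u(\gamma))$, for $\gamma\in\pi_1(K,\omega)$ and $V$ a representation of $N$, belong to $C(X/G)$. Thus Wilson loops are central elements of the algebra generated by the local observables.

\

\noindent {\bf Sectors.} We say that a representation of $\efA$ has \emph{class} $[u]$ if $C(X/G)$ acts in it by evaluation at $[u]$. A \emph{covariant} representation $(\sigma,W)$ of $\efF^u$ is a representation $\sigma$ with a continuous unitary representation $W$ of $G_u$ implementing the action on $\efF^u$.

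In applications the $F_o$ are von Neumann algebras, the maps $j$ are normal, and the actions are $\sigma$-weakly continuous. We then apply our results to the $C^*$-subalgebras $F_o^c$ of $G_o$-continuous elements, which contain $A_o$ and the multiplets. A representation is \emph{locally normal} if it has a normal extension to each fibre. We call such a gerbe \emph{split} if for each $o$ there are $j\in J_{ao}$ and a $G_a$-stable type I factor $R$ with $j(F_o)\subseteq R\subseteq F_a$.

\begin{thm}[Sectors]
\label{thm.sectors}
Every factorial representation of $\efA$ has a unique class $[u]\in X/G$. Restriction to the $G_u$-invariant vectors is an equivalence from the category of covariant representations of $\efF^u$ to that of representations of $\efA$ of class $[u]$. For a split gerbe, locally normal representations correspond to each other.
\end{thm}

\begin{proof}
The first claim holds because $C(X/G)$ is central. By Theorem \ref{thm.univ}, representations of class $[u]$ are representations of $C^{G_u}$, where $C:=C^*\efF^u$. Induction along the mean turns such a representation into a covariant one, whose invariant vectors give back the original.

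Conversely let $(\sigma,W)$ be covariant on $H$, with invariant subspace $H_0$. Each irreducible representation of $G_u$ is contained in the restriction of a representation $V$ of $G$. So $H$ is spanned by the entries of rows $\xi$ with $W_g\xi=\xi V(g)$, $g\in G_u$. Take a multiplet $\psi$ of type $\ovl V$ in any $F_a$. Then $\eta:=\sum_i\sigma_a(\psi_i)\xi_i$ lies in $H_0$, and
\begin{equation}
\label{eq.cyc}
\xi_i=\sigma_a(\psi_i)^*\eta \ .
\end{equation}
Thus $H_0$ is cyclic. For $\eta,\eta'\in H_0$ and $x,y\in C$ we have $\langle\sigma(x)\eta,\sigma(y)\eta'\rangle=\langle\eta,\sigma(E(x^*y))\eta'\rangle$, so $(\sigma,W)$ is naturally isomorphic to the representation induced from $H_0$. This proves the equivalence.

Local normality clearly passes from $\sigma$ to its restriction. Suppose that $\efA$ acts locally normally on $H_0$. By (\ref{eq.cyc}) and the adjoint of (\ref{eq.mult}), $\sigma_a$ is normal on $A_a$. Let $R$ be as in the definition of a split gerbe. The compact operators of $R$ lie in $F_a^c$. Taking spectral projections of means of positive compact operators, we see that the $G_a$-invariant finite-rank projections of $R$ increase to $1$. They belong to $A_a$, so $\sigma_a$ is non-degenerate on the compact operators of $R$. Hence it agrees on $R\cap F_a^c$ with a normal representation of $R$, and $\sigma_o$ has a normal extension.
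\end{proof}

\section{Dirac fields: flux quantization and spin structures.}
\label{sec.dirac}

Let $\Sigma$ be a closed, connected, oriented Riemannian manifold of dimension $n\geq 2$, not assumed to be spin. Let $K$ be its poset of balls, that is, of diamonds based on the time-zero surface of $\bR\times\Sigma$. We fix a closed group $G\subseteq\ud$ containing $-1$, a morphism $\chi:\pi_1(\Sigma)\to NG/G$, and a closed real $2$-form $B$. If $B\neq 0$ we assume that $G$ contains the scalars $\bT$.

\

\noindent {\bf The local algebras.} For each ball $o$ we choose, on a slightly larger ball, a spin structure with complex spinor bundle $S_o$ and a potential $\alpha_o$ with $d\alpha_o=B$. The bundle $E_o:=S_o\otimes\bC^d$ carries the connection $\nabla-i\alpha_o$ and the corresponding Dirac operator $D_o$. Let $\nu_{ao}\in NG/G$ be a cocycle with holonomy $\chi$. For $o\subseteq a$, a \emph{transition map} is a bundle map
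\begin{equation}
\label{eq.trans}
s\otimes e^{i\lambda}m \ : \ E_o|_o\to E_a|_o \ \ , \ \ d\lambda=\alpha_a-\alpha_o \ \ , \ \ m\in\nu_{ao} \ ,
\end{equation}
where $s$ comes from an isomorphism of spin structures. If $B=0$ we take $\alpha_o=0$ and $\lambda=0$. Transition maps extend to a neighbourhood of $\ovl o$, intertwine the Dirac operators and are closed under composition. The group $G$ permutes them freely and transitively, on either side.

We write $\CAR(\efh)$ for the $C^*$-algebra of the canonical anticommutation relations over $\efh$, with generators $c(f)$ antilinear in $f$. For a projection $P$ on $\efh$ and $P^\perp:=1-P$ we set
\[
b(f):=c(Pf)+c(P^\perp f)^* \ .
\]
The \emph{Fock representation} $\pi_P$ is the irreducible representation having a non-zero vector annihilated by all $b(f)$.

We extend the metric and the potential from a neighbourhood of $\ovl o$ to a sphere. Let $P$ be the spectral projection of the extended Dirac operator for $[0,\infty)$, and define
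\[
F_o:=\pi_P(\CAR(L^2(o,E_o)))'' \ \ , \ \ A_o:=F_o^G \ .
\]
By Lemma \ref{lem.A1}, $F_o$ does not depend on the extension, and the transition maps induce sets $J_{ao}$ of normal monomorphisms. These agree on $A_o$, so we get an observable net $\efA$ for every $(\Sigma,G,\chi,B)$.

\begin{lem}
\label{lem.dirac}
These data form a split field gerbe, with $G_o=G$ and $k_o=-1$.
\end{lem}

\begin{proof}
Only the multiplets and the split property need a proof. Let $\ovl o\subset a$, and take $p,q,v$ from Lemma \ref{lem.A2}, applied to the extension of $D_a$. We may take them to act trivially on $\bC^d$. Since $v-1$ is of trace class, the automorphism $c(f)\mapsto c(vf)$ is inner (\cite{AW}). So it extends to a $G$-equivariant isomorphism
\[
\pi_P(\CAR(p\efh))'' \ \to \ R:=\pi_P(\CAR(q\efh))'' \ .
\]
The left-hand side is the algebra of all bounded operators on the Fock space over $pP\efh\oplus\ovl{pP^\perp\efh}$. Thus $R$ is a $G$-stable type I factor between $j(F_o)$ and $F_a$.

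This Fock space contains each tensor product of copies of $\bC^d$ and its conjugate infinitely often. Hence it contains each irreducible representation of $G$ with infinite multiplicity, and is isomorphic to its tensor product with any $V$. The components of such an isomorphism form a multiplet of type $V$ in $R\subseteq F_a$.
\end{proof}

\noindent {\bf A uniqueness theorem.} A field net $u\in X$ is a coherent choice of transition maps. It glues the $E_o$ to a bundle $E_u\to\Sigma$ with a Dirac operator $D_u$. Let $\efh:=L^2(\Sigma,E_u)$, and let $P$ be the spectral projection of $D_u$ for $[0,\infty)$. By Lemma \ref{lem.A1}, $\pi_P$ defines an irreducible locally normal representation of $\efF^u$ on a Fock space $H_u$. The group $G_u$ acts on $\efh$ commuting with $D_u$, so second quantization makes this representation covariant.

\begin{thm}[Uniqueness]
\label{thm.SvN}
Every locally normal representation $\sigma$ of $\efF^u$ is a multiple of the Fock representation.
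\end{thm}

\begin{proof}
Any two points of $\Sigma$ lie in a ball. By compactness there is a finite cover by balls $o_1,\ldots,o_m$ such that any two of them lie in a common ball. With a subordinate partition of unity $\{\theta_i\}$ we define
\[
\sigma(c(f)):=\sum_i\sigma_{o_i}(c(\theta_if)) \ \ , \ \ f\in\efh \ .
\]
The anticommutation relations hold, since each pair of terms can be computed in a common ball. If $f$ has compact support in a ball $o$, then cutting $\theta_if$ into pieces supported in balls inside $o\cap o_i$ gives $\sigma(c(f))=\sigma_o(c(f))$. So we have a representation of $\CAR(\efh)$, which by normality determines the $\sigma_o$ and has the same invariant subspaces. It suffices to find a non-zero vector annihilated by all $b(f)$: applying this to the orthogonal complement of the Fock subrepresentations then shows that the complement is zero. We omit $\sigma$ from the notation.

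Choose balls $a_i\supset\ovl o_i$, and $p_i,q_i,v_i$ as in Lemma \ref{lem.A2}. On $\CAR(q_i\efh)$ our representation is normal with respect to $\pi_P$. The automorphism defined by $v_i$ is inner, so the same holds on $\CAR(p_i\efh)$. Since $p_i$ commutes with $P$, our representation restricts to a multiple of the Fock representation of $\CAR(p_i\efh)$.

Let $Q_i$ be the projection on the joint kernel of the $b(f)$, $f\in p_i\efh$. It is the strong product of the projections $b(e_l)b(e_l)^*$, where $\{e_l\}$ is an orthonormal basis of $p_i\efh$ consisting of eigenvectors of $P$. In a multiple of the Fock representation the tails of this product tend strongly to $1$. So, given a unit vector $\xi$, after removing finitely many $e_l$ from each $p_i\efh$ we have $\|Q_i\xi-\xi\|<1/m$ for all $i$. Then
\[
Y:=Q_m\cdots Q_1\neq 0 \ .
\]
We set $S:=Y^*Y$, $y:=(1-p_m)\cdots(1-p_1)$ and $s:=y^*y$. The anticommutation relations give $Q_ib(f)^*=b((1-p_i)f)^*Q_i$, and therefore
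\begin{equation}
\label{eq.S}
b(f)\,S=S\,b(sf) \ \ , \ \ \forall f\in\efh \ .
\end{equation}

We claim that $1$ is not in the essential spectrum of $s$. Otherwise there is an orthonormal sequence $f_l$ with $\|yf_l\|\to 1$. This forces, successively, $p_1f_l\to 0,\ldots,p_mf_l\to 0$. The operators $p_i-q_i$ are compact, so $q_if_l\to 0$ for all $i$, which contradicts $\sum_iq_i\geq 1$.

Hence there is $r<1$ such that the spectral subspace $\efk$ of $s$ for $[0,r]$ has finite codimension. Take $r<r'<1$, and a vector $\eta\neq 0$ in the spectral subspace of $S$ for $[r'\|S\|,\|S\|]$. For each $l$ we can write $\eta=S^l\eta_l$ with $\|\eta_l\|\leq(r'\|S\|)^{-l}\|\eta\|$. By (\ref{eq.S}), for $f\in\efk$,
\[
\|b(f)\eta\|=\|S^lb(s^lf)\eta_l\|\leq(r/r')^l\|f\|\,\|\eta\| \ \to \ 0 \ .
\]
So $b(f)\eta=0$ for all $f\in\efk$. The subspace $\efk^\perp$ is finite-dimensional and $P$-stable; choose a basis of it consisting of eigenvectors of $P$. Apply to $\eta$ a longest product of the corresponding operators $b$ that does not annihilate it. The resulting vector is annihilated by all $b(f)$.
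\end{proof}

\noindent {\bf The classification.}

\begin{thm}[Dirac fields]
\label{thm.dirac}
For the observable net $\efA$ defined by $(\Sigma,G,\chi,B)$, the following are equivalent: \textbf{(1)} $C^*\efA\neq 0$; \textbf{(2)} $X\neq\emptyset$; \textbf{(3)} $\efA$ has a locally normal representation.
The irreducible locally normal representations of $\efA$ are those on the spaces
\[
(H_u\otimes H_V)^{G_u} \ ,
\]
where $u$ runs over representatives of $X/G$ and $(V,H_V)$ over the classes of irreducible unitary representations of $G_u$. They are pairwise inequivalent.
\end{thm}

\begin{proof}
Theorem \ref{thm.collapse} gives (1) $\Rightarrow$ (2), the Fock representation gives (2) $\Rightarrow$ (3), and (3) $\Rightarrow$ (1) is trivial. By Theorem \ref{thm.SvN}, a locally normal covariant representation of $\efF^u$ acts on a space $H_u\otimes H'$. Since $H_u$ is irreducible, $W$ is the tensor product of the second quantized representation with a unitary representation of $G_u$ on $H'$, and intertwiners act on $H'$ only. We conclude by Lemma \ref{lem.dirac} and Theorem \ref{thm.sectors}.
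\end{proof}

\begin{cor}
\label{cor.dirac}
\textbf{(1)} Let $\Sigma$ be spin and $B=0$. Then $\efA$ has a representation if, and only if, $\chi$ has a lift (\ref{eq.lift}). The locally normal sectors are labelled by a $G$-conjugacy class of lifts and an irreducible representation of the centralizer in $G$ of a lift in that class.

\textbf{(2)} Let $d=1$, $G=\{\pm1\}$, $B=0$ and $\chi=1$. Then $\efA$ has a representation if, and only if, $\Sigma$ is spin. The locally normal sectors are labelled by a spin structure and a parity.

\textbf{(3)} Let $d=1$ and $G=\bT$. Then $\efA$ has a representation if, and only if, (\ref{eq.dirac}) holds for all $\zeta\in H_2(\Sigma,\bZ)$. In this case $X$ is a torsor over $H^1(\Sigma,\bT)$, and the locally normal sectors are labelled by $X\times\bZ$.
\end{cor}

\begin{proof}
We only have to identify $X$. In case (1) we take the $S_o$ from a fixed spin structure, and $X$ is the space of lifts as in Example \ref{ex.twist}. In case (2) a field net is a gluing of the local spin structures.

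In case (3) the maps (\ref{eq.trans}) are, by Schur's lemma, all the parallel Clifford-linear unitaries. So a field net is a spin$^c$ structure with a connection whose determinant line bundle has curvature form $2B$. Two field nets differ by a $\bT$-valued cocycle. One exists if, and only if, $w_2$ has an integral lift with real class $[B]/\pi$ (\cite[Appendix D]{LM}), and this clearly implies (\ref{eq.dirac}).

Conversely, (\ref{eq.dirac}) says that $[B]/2\pi$ and $w_2$ have the same image in $H^2(\Sigma,\bR/\bZ)=\hom(H_2(\Sigma,\bZ),\bR/\bZ)$. Then the integral Bockstein of $w_2$ vanishes, so $w_2$ has an integral lift $x$. The real class $x/2-[B]/2\pi$ vanishes in $H^2(\Sigma,\bR/\bZ)$, so it comes from an integral class $y$. Then $x-2y$ is the required lift.
\end{proof}

\section{The flat bundle perspective.}
\label{sec.flat}

In \cite{BR,RV} a net is allowed to act on a flat Hilbert bundle. Such a representation consists of morphisms $\pi_o:A_o\to B(H_o)$, $H_o\neq 0$, and unitaries $U_{ao}:H_o\to H_a$ with
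\[
U_{a'a}U_{ao}=U_{a'o} \ \ , \ \ U_{ao}\pi_o(x)U_{ao}^*=\pi_a(x) \ \ , \ \ \forall o\leq a\leq a' \ , \ x\in A_o \ .
\]
To treat this case we use the universal covering poset $\wt K$. Its elements are the arrows $\gamma:o\to\omega$ of $\Pi(K)$, and $\gamma\leq\gamma'$ means that $\gamma$ is an arrow $o\leq a$ followed by $\gamma'$. Nets, field gerbes and the relation $\perp$ pull back to $\wt K$, which is simply connected.

\begin{thm}[Flat Hilbert bundles]
\label{thm.flat}
A net with a field gerbe has a representation on a flat Hilbert bundle if, and only if, the pull-back of the gerbe to $\wt K$ has a representable field net.
For the net of Corollary \ref{cor.dirac}(3), this happens if, and only if, (\ref{eq.dirac}) holds for all $\zeta$ in the image of $\pi_2(\Sigma)$.
\end{thm}

\begin{proof}
A representation on a flat Hilbert bundle gives the representation $x\mapsto U_\gamma\pi_o(x)U_\gamma^*$ of the pulled-back net on $H_\omega$. Conversely, given a representation $\{\pi_\gamma\}$ of the pulled-back net, let $\pi_o$ be the direct sum of the $\pi_\gamma$ over all $\gamma:o\to\omega$, and let $U_{ao}$ match the summands according to the order of $\wt K$. The first claim now follows from Theorem \ref{thm.univ}, because $\wt K$ is admissible.

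For the Dirac field, $\wt K$ consists of the lifts of the balls to the universal cover $\wt\Sigma$. The proof of Corollary \ref{cor.dirac}(3) shows that a field net over $\wt K$ exists exactly when (\ref{eq.dirac}) holds on $H_2(\wt\Sigma,\bZ)\simeq\pi_2(\Sigma)$. It then defines a Dirac operator on the complete manifold $\wt\Sigma$, and by Lemma \ref{lem.A1} the associated Fock representation is a representation of the field net.
\end{proof}

So the pathologies found in \cite{RV} for abstract nets occur for a free field in four spacetime dimensions. On $\bR\times S^2\times S^1$, with non-integral flux through $S^2$, the neutral observables have no representation even on a flat Hilbert bundle. On $\bR\times\bT^3$, with non-integral flux through a $2$-torus, they are faithfully represented on a flat Hilbert bundle, while their universal algebra is zero.

\appendix

\section{Appendix: Spectral projections of Dirac operators.}
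\label{sec.app}

Let $D$ be a twisted Dirac operator on a complete manifold, acting on the space $\efh$ of square-integrable sections, and let $P:=1_{[0,\infty)}(D)$. We write $1_o$ for the projection on the sections supported in $o$.

Given $\delta>0$, convolve $1_{[0,\infty)}$ with a Schwartz function of integral one whose Fourier transform is supported in $(-\delta,\delta)$. This gives
\begin{equation}
\label{eq.prop}
P=h(D)+r(D) \ ,
\end{equation}
where $r$ is bounded and rapidly decreasing. By finite propagation speed, $h(D)$ enlarges supports by at most $\delta$, and $h(D)f$ depends only on $D$ within distance $\delta$ of the support of $f$. By elliptic regularity, $\theta\,r(D)$ is of trace class for any smooth compactly supported $\theta$.

\begin{lem}
\label{lem.A1}
If two such operators $D,D'$ agree near the closure of a ball $o$, then $\pi_P$ and $\pi_{P'}$ are quasi-equivalent on $\CAR(1_o\efh)$.
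\end{lem}

\begin{proof}
By (\ref{eq.prop}), $1_oP1_o-1_oP'1_o$ is of trace class. Gauge-invariant quasi-free states whose covariances differ by a trace class operator have quasi-equivalent GNS representations (\cite[Lemma 4.1, Theorem 5.1]{PS}). It remains to note that $\pi_P$ restricts to a multiple of the GNS representation. Indeed $\CAR(1_o\efh)$ acts on one tensor factor of the Fock space, the one built on the closures of $P1_o\efh$ and $P^\perp 1_o\efh$, and there the vacuum is cyclic by induction on the particle number.
\end{proof}

\begin{lem}
\label{lem.A2}
Let the manifold be closed, and let $o,a$ be balls with $\ovl o\subset a$. There are projections $p,q$ and a unitary $v$, with $v-1$ of trace class, such that
\[
pP=Pp \ \ , \ \ 1_o\leq q\leq 1_a \ \ , \ \ q=vpv^* \ .
\]
Both $pP$ and $pP^\perp$ have infinite rank.
\end{lem}

\begin{proof}
We write $\sim$ for equality modulo trace class operators. Take a smooth $0\leq\theta\leq 1$ with compact support in $a$ and equal to $1$ near $\ovl o$. Set
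\[
x:=P\theta P+P^\perp\theta P^\perp \ \ , \ \ p:=1_{[1/2,1]}(x) \ .
\]
Then $p$ commutes with $P$. By (\ref{eq.prop}) we have $(1-1_a)x\sim 0$ and $1_o(1-x)\sim 0$. Now $p$ is $x$ times a bounded operator, and $1-p$ is $1-x$ times a bounded operator. So $(1-1_a)p\sim 0$ and $1_o(1-p)\sim 0$. With $e:=1_a-1_o$ this gives $p\sim 1_o+epe$ and $(epe)^2\sim epe$. Hence
\[
q:=1_o+1_{[1/2,1]}(epe)
\]
is a projection with $1_o\leq q\leq 1_a$ and $q\sim p$.

The principal symbols of $P$ and $P^\perp$ vanish nowhere, so $1_oP$ and $1_oP^\perp$ are not compact. As $1_o\sim 1_op$, the projections $pP$ and $pP^\perp$ have infinite rank. So does $1-p$, because $1-q$ does. We can therefore change $p$ by a finite-rank projection commuting with $P$, so that $qp:p\efh\to q\efh$ has index zero.

The operator $y:=qp+(1-q)(1-p)$ satisfies $y\sim 1$ and $yp=qy$. It has index zero, so both of its summands do. The partial isometry in its polar decomposition thus extends, by a finite-rank operator, to a unitary $v\sim 1$ with $vp=qv$.
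\end{proof}

\end{document}
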